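\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nint}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cost}{cost}

\title[Egyptian fractions with small denominators]{Egyptian fractions with small denominators:\\ a solution of a problem of Liu and Sawhney}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D68; Secondary 11B30, 11B75}
\keywords{Egyptian fractions, subset sums, modular inverses, Chinese remainder theorem}

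\begin{document}

\begin{abstract}
We prove that every fraction $a/b\in(0,1)$ is a sum of distinct unit fractions with denominators at most $b\log b\,(\log\log b)^{1+o(1)}$. This solves a problem of Liu and Sawhney, who obtained the exponent $3$, and the exponent $1$ is best possible by a lower bound of Bleicher and Erd\H{o}s (Erd\H{o}s Problem \#305). For almost all prime denominators we determine the optimal bound to within a factor $2+o(1)$, and for almost all numerators we determine it asymptotically. We also obtain the sharp exponent in Erd\H{o}s Problem \#294, and the sharp constant $\frac12$ in Croot's theorem on the integers that are subsums of $1+\frac12+\dots+\frac1N$. All the upper bounds for denominators rest on covering $\Z/p\Z$ by subset sums of inverses of small integers. The main step shows that a small table of products of two primes turns any moderately dense set of residues into an almost complete one.
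\end{abstract}

\maketitle

\section{Introduction}

For integers $1\le a<b$, let $D(a,b)$ be the least $N$ for which there is a representation
\[
 \frac ab=\frac1{n_1}+\dots+\frac1{n_k},\qquad n_1<\dots<n_k\le N,
\]
and put $D(b)=\max_aD(a,b)$. Bleicher and Erd\H{o}s \cite{BE76a,BE76b} asked how fast $D(b)$ grows, and Erd\H{o}s and Graham \cite{ErGr80} repeated the question (Problem \#305 in \cite{Bloom}). We write $\log_j$ for the $j$-fold iterated natural logarithm. Bleicher and Erd\H{o}s proved that $D(p)\ge p\log p\,(\log_2p)^{1-o(1)}$ for primes $p$, and conjectured that $D(b)\le b(\log b)^{1+o(1)}$. Yokota \cite{Yok88} proved this conjecture in the form $D(b)\ll b\log b\,(\log_2b)^4(\log_3b)^2$. Liu and Sawhney \cite[Theorem~1.5]{LS24} improved the bound to $b\log b\,(\log_2b)^3(\log_3b)^{O(1)}$, and posed the problem of reaching $b\log b\,(\log_2b)^{1+o(1)}$. We solve this problem.

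\begin{theorem}\label{thm:main}
For all sufficiently large $b$,
\[
 D(b)\ll b\,\log b\,\log_2b\,\log_3b .
\]
Consequently $\max_{b\le N}D(b)=N\log N\,(\log_2N)^{1+o(1)}$.
\end{theorem}

For most primes we can be more precise. Let $S(n)$ be the number of distinct subsums of $1+\frac12+\dots+\frac1n$, and let $M(x)$ be the least positive integer $n$ with $S(n)\ge x$. Its size is
\begin{equation}\label{eq:M}
 M(x)=\frac{\log x\,\log_2x}{(\log_4x)^{1+o(1)}}
\end{equation}
(Corollary~\ref{cor:M}). The counting argument of Bleicher and Erd\H{o}s gives $D(p)\ge pM(p)$, and this turns out to be the right order for almost all $p$.

\begin{theorem}\label{thm:typical}
For every prime $p$ we have $D(p)\ge pM(p)$. Fix $\eps>0$. For all primes $p$ outside a set of relative density zero,
\[
 D(p)\le(2+\eps)\,pM(p),
\]
and all but at most $\eps p$ numerators $a$ satisfy $(1-\eps)\,pM(p)\le D(a,p)\le(1+\eps)\,pM(p)$.
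\end{theorem}

The method applies to two more questions from \cite{ErGr80}. Let $t(N)$ be the least positive integer $t$ for which $1=\sum_i1/n_i$ has no solution with $t=n_1<\dots<n_k\le N$ (Problem \#294). Liu and Sawhney \cite[Theorem~1.6]{LS24} showed that
\[
 \frac N{\log N\,(\log_2N)^3(\log_3N)^{O(1)}}\ll t(N)\ll\frac N{\log N}.
\]
We improve both sides.

\begin{theorem}\label{thm:t}
For large $N$,
\[
 \frac N{\log N\,\log_2N\,\log_3N}\ll t(N)\ll\frac N{M(N)} .
\]
In particular $t(N)=N(\log N)^{-1}(\log_2N)^{-1+o(1)}$.
\end{theorem}

The last question is which integers are subsums of $H_N=1+\frac12+\dots+\frac1N$ (Problems \#308 and \#309). Croot \cite{Cro99} proved that every positive integer up to $H_N-(c+o(1))(\log_2N)^2/\log N$ is such a subsum for $c=\frac92$, and that $c$ cannot be taken below $\frac12$. Yokota \cite{Yok02} later obtained the constant $\pi^2/3$ in the corresponding count of representable integers. The correct constant is $\frac12$.

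\begin{theorem}\label{thm:integers}
For large $N$, the positive integers that are sums of distinct unit fractions with denominators at most $N$ are exactly those not exceeding $H_N-\Delta(N)$, for some
\[
 \Delta(N)=\frac{\big(\log_2N+\log_3N+O(\log_4N)\big)^2}{2\log N}.
\]
\end{theorem}

The proofs use the prime number theorem with its classical error term. The only other external input is a theorem of Croot \cite{Cro01}, which is needed for Theorem~\ref{thm:t} alone and is stated in \S\ref{sec:applications}. We do not determine the exact order of $\max_{b\le N}D(b)$: a factor $(\log_3N)^{1+o(1)}$ remains between our upper and lower bounds.

\subsection*{Outline}
A prime $p$ can be removed from the denominator of a fraction if the subset sums of $1/k$, with $k$ in some set $A$, cover all residues modulo $p$. The denominators used for this are about $\max A$ times larger than the denominator we started with. Theorem~\ref{thm:main} therefore reduces to finding such a set with $\max A\ll\log p\cdot M(\log p)$ (\S\ref{sec:reduction}). Put $y=\log p$. The set is built in three steps.
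\begin{enumerate}[label=\Roman*.]
\item \emph{A table.} Let $F$ consist of the products $vu$ of a prime $v\asymp\sqrt{\log y}$ and a prime $u\asymp y$. For every $h\not\equiv0\pmod p$, at least a tenth of the residues $h/(vu)$ are at distance more than $p(\log y)^4/y$ from $0$ (\S\ref{sec:table}). Otherwise the Chinese remainder theorem would produce a nonzero integer below $p^2$ that is divisible by most of the primes $u$.
\item \emph{Growth.} It follows that a proper nonempty set of residues always grows when we add to it a well-chosen translate by some $1/n$, $n\in F$. Repeating this turns any set of density $\exp(-(\log y)^2)$ into almost all of $\Z/p\Z$ (\S\ref{sec:growth}).
\item \emph{A starting set.} For almost all $p$, a set of the required density comes from counting coincidences among subsums of the harmonic series (\S\ref{sec:almost}). For an arbitrary $p$ we apply the almost-all result to the primes $q\asymp\log p$, and combine these primes by the Chinese remainder theorem (\S\ref{sec:all}).
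\end{enumerate}
Theorems~\ref{thm:typical}--\ref{thm:integers} are proved in \S\ref{sec:applications}.

\subsection*{Relation to previous work}

\emph{The bound of Liu and Sawhney \cite{LS24}.} This is the closest earlier result. Following Croot and Bloom, it estimates the Fourier coefficients of a random subsum and shows that the minor arcs are negligible in total. Liu and Sawhney explain that their argument stops short of the natural smoothness threshold, and they indicate a refinement which they expect to give the exponent $2+o(1)$. We never sum over the minor arcs. We need only one weak statement about each frequency, and that statement concerns an auxiliary set $F$ of negligible size.

\emph{What is taken from earlier work.}
\begin{itemize}
\item \emph{The table.} A complete bipartite table between two widely separated scales of primes, together with the observation that small phases in one column cannot wrap around, is used by Li \cite[Lemma~8.4]{Li26} for semiprime denominators. Lemma~\ref{lem:table} adapts this technique to frequencies modulo a prime that does not occur in the table. Identifying the integers attached to different columns through their common small primes is also a step in \cite{LS24}.
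\item \emph{Growth.} Building subset sums one translate at a time, using the subadditivity of $|(Y+a)\setminus Y|$, goes back to Erd\H{o}s and Heilbronn \cite{EH64} and Olson \cite{Ols68}.
\item \emph{Coincidences.} The count in \S\ref{sec:almost} is the idea of Gallagher's larger sieve \cite{Gal71}. The same count is applied to smooth numbers in the work on short Egyptian fractions \cite{OAI26,BvD26}.
\item \emph{Removal and counting.} Removing primes from a denominator in decreasing order is the method of Croot \cite{Cro99} and Martin \cite{Mar00}. The recursion for $S$ in \S\ref{sec:count}, the estimate \eqref{eq:M}, and the obstruction from large primes are essentially due to Bleicher and Erd\H{o}s \cite{BE75,BE76b}.
\end{itemize}

\emph{What is new here.} The new steps are the completion result, Proposition~\ref{prop:complete}, and the passage from almost all primes of size $\log p$ to every prime $p$. Completion is cheap: the elements of $F$ are much smaller than $M(p)$, so using them does not affect even the leading constant in Theorem~\ref{thm:typical}.

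\section{The number of subsums}\label{sec:count}

The letters $p,q,u,v$ denote primes. For real $X$ put $[X]=\{1,\dots,\lfloor X\rfloor\}$, and let $L(X)$ be the least common multiple of $[X]$. For a finite set $A$ of positive integers write
\[
 \sigma(A)=\sum_{n\in A}\frac1n,\qquad \Sigma(A)=\{\sigma(B):B\subseteq A\}.
\]
We call $\sigma(A)$ the \emph{mass} of $A$. Thus $H_X=\sigma([X])$ and $S(X)=|\Sigma([X])|$. If $p$ divides no element of $A$, then $\Sigma_p(A)$ denotes the image of $\Sigma(A)$ in $\Z/p\Z$.

For large $X$, any two distinct $s,s'\in\Sigma([X])$ satisfy
\begin{equation}\label{eq:numerator}
 s-s'=\frac m{L(X)}\quad\text{with}\quad m\in\Z,\quad 0<|m|\le L(X)H_X\le e^{2X}.
\end{equation}
In particular, $s\equiv s'\pmod p$ holds for at most $3X$ primes $p>X$.

\begin{lemma}\label{lem:S}
Put $\kappa=\lfloor\frac14\log X\rfloor$ and $W(X)=\sum_{1\le k<\kappa}\frac{\log S(k)}{k(k+1)}$. As $X\to\infty$,
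\[
 \log S(X)\sim\frac{X\,W(X)}{\log X}.
\]
Moreover, there are disjoint sets $A_1,A_2\subseteq[X]$ of mass $o(1)$ such that
\[
 \log|\Sigma(A_1)|\sim\log|\Sigma(A_2)|\sim\tfrac12\log S(X),\qquad \log|\Sigma(A_1\cup A_2)|\sim\log S(X).
\]
\end{lemma}
\begin{proof}
For a set $\cP$ of primes in $(X/\kappa,X]$, let $A(\cP)$ be the set of their multiples in $[X]$. Its subsums are the numbers $\sum_{q\in\cP}s_q/q$ with $s_q\in\Sigma([X/q])$. If two choices $(s_q)$ and $(s'_q)$ give the same number, then $s_q\equiv s'_q\pmod q$ for every $q$. Since $X/q<\kappa$ and $e^{2\kappa}\le\sqrt X<q$, \eqref{eq:numerator} forces $s_q=s_q'$. Hence
\begin{equation}\label{eq:product}
 \log|\Sigma(A(\cP))|=\sum_{q\in\cP}\log S(X/q).
\end{equation}
Let $\cP$ now consist of all primes in $(X/\kappa,X]$. By the prime number theorem with error term, the number of $q$ with $\lfloor X/q\rfloor=k$ is $(1+o(1))X/(k(k+1)\log X)$, uniformly for $k<\kappa$. So \eqref{eq:product} is asymptotic to $XW(X)/\log X$.

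The least common multiple of $[X]\setminus A(\cP)$ is at most $X^{\pi(X/\kappa)}=\exp(O(X/\log X))$. This set therefore has only $\exp(O(X/\log X))$ subsums. Sums of reciprocals of distinct primes are distinct, so $S(k)\ge2^{\pi(k)}$, and thus $W(X)\gg\log_3X\to\infty$. The asymptotic formula follows.

Finally, list $\cP$ in increasing order and distribute its members alternately between $\cP_1$ and $\cP_2$. Put $A_i=A(\cP_i)$. The terms $\log S(X/q)$ are nonincreasing and at most $\kappa$, so the two sums \eqref{eq:product} differ by at most $\kappa$. The total mass is at most $H_\kappa\sum_{q\in\cP}1/q\ll(\log_2X)^2/\log X$.
\end{proof}

\begin{corollary}\label{cor:M}
The estimate \eqref{eq:M} holds. For fixed $c>0$ and $x\to\infty$,
\[
 \log S(cM(x))\sim c\log x\qquad\text{and}\qquad M(cx)\sim M(x).
\]
\end{corollary}
\begin{proof}
Since $S(k)\le2^k$, we have $W(cX)=W(X)+O(1)$, and hence $\log S(cX)\sim c\log S(X)$. Also $x\le S(M(x))<2x$ for $x>2$, because $S(n)\le2S(n-1)$. This gives the first relation. The second follows by applying the first with $c=1\pm\eps$.

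The bound $S(k)\le2^k$ also gives $W(X)\ll\log_2X$. Inserting this into Lemma~\ref{lem:S}, and the result into the definition of $W$, gives $W(X)\ll(\log_3X)^2$. A second round gives $W(X)\ll\log_3X(\log_4X)^2$. With the lower bound above, $W(X)=(\log_3X)^{1+o(1)}$. Now \eqref{eq:M} follows from $\log x\sim XW(X)/\log X$ at $X=M(x)$.
\end{proof}

\section{Reduction to a covering theorem}\label{sec:reduction}

With an absolute constant $C_0\ge1$, put
\[
 K(x)=C_0\log x\cdot M(\log x).
\]
The function $K(x)/\log x$ is nondecreasing, and \eqref{eq:M} gives $K(x)\ll\log x\,\log_2x\,\log_3x$.

\begin{theorem}[Covering]\label{thm:cover}
If $C_0$ is large enough, then for every odd prime $p$ there is a set $A_p\subseteq[K(p)]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every prime dividing an element of $A_p$ is less than $p$, and every odd prime power dividing an element of $A_p$ is at most $16\log p$.
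\item $\sigma(A_p)\le2$.
\item $\Sigma_p(A_p)=\Z/p\Z$.
\end{enumerate}
\end{theorem}

The proof occupies \S\S\ref{sec:table}--\ref{sec:all}. Here we show how the theorem is used. Call a finite set $\cQ$ of odd prime powers \emph{closed} if, whenever $p^e\in\cQ$, it also contains $p,\dots,p^{e-1}$ and all odd prime powers up to $16\log p$. Put
\[
 \cost(\cQ)=\sum_{p^e\in\cQ}K(p).
\]

\begin{lemma}[Removal]\label{lem:removal}
Let $\cQ$ be closed, and let $N\ge1$ satisfy $p^eK(p)\le N$ for all $p^e\in\cQ$. Let $r$ be a rational number with
\[
 \frac{4\cost(\cQ)}N\le r<2 .
\]
Suppose that every prime power dividing the reduced denominator of $r$ either lies in $\cQ$ or is a power of $2$ not exceeding $N$. Then $r=\sigma(B)$ for some $B\subseteq[N]$ such that
\begin{enumerate}[label=(\roman*)]
\item every odd prime power dividing an element of $B$ lies in $\cQ$;
\item every element of $B$ is a power of $2$ or exceeds $N/(2K(p))$ for some prime $p\in\cQ$.
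\end{enumerate}
\end{lemma}
\begin{proof}
We treat the elements $p^e$ of $\cQ$ in decreasing order of $p$, and for fixed $p$ in decreasing order of $e$. We keep a remainder $r'$, initially $r$. At every stage, each prime power dividing its denominator will be either an untreated element of $\cQ$ or a power of $2$ not exceeding $N$.

To treat $p^e$, let $c\ge1$ be the largest power of $2$ with $cp^eK(p)\le N$. The denominator of $cp^er'$ is prime to $p$, so there is $B'\subseteq A_p$ with $\sigma(B')\equiv cp^er'\pmod p$. Subtract from $r'$ the unit fractions $1/(cp^ek)$ with $k\in B'$. Afterwards $p^e$ does not divide the denominator of the remainder. The odd prime powers dividing the numbers $k$ are at most $16\log p$ and belong to primes below $p$, so they are untreated elements of $\cQ$. Thus the stated property of the remainder is preserved.

The denominators $cp^ek$ lie in $(N/(2K(p)),N]$, and their total mass is at most $2/(cp^e)\le4K(p)/N$. Each of them has largest prime factor $p$, with exponent exactly $e$, so no denominator occurs in two different steps.

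At the end the remainder lies in $[0,2)$, and its denominator is a power of $2$ not exceeding $N$. Its binary expansion supplies the remaining unit fractions.
\end{proof}

We use two kinds of closed sets. For large $z$, the set $\cQ(z)$ of all odd prime powers up to $z$ is closed, and $\sum_{p^e\le z}\log p\le2z$ gives
\begin{equation}\label{eq:cost1}
 \cost(\cQ(z))\le2C_0\,z\,M(\log z).
\end{equation}
Next, let $b$ be large and let $b_1,\dots,b_j\le b$. Let $\cQ$ consist of $\cQ(16\log b)$ and all odd prime powers dividing some $b_i$. This set is closed and lies in $[b]$. Since $\sum_{p^e\mid b_i}\log p\le\log b$, \eqref{eq:cost1} gives
\begin{equation}\label{eq:cost2}
 \cost(\cQ)\le(j+32)K(b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:cover}]
Take $j=1$ and $b_1=b$ in \eqref{eq:cost2}, and put $N=132\,bK(b)$. Then $4\cost(\cQ)/N\le1/b\le a/b$, so Lemma~\ref{lem:removal} applies to $r=a/b$. Hence $D(b)\le132\,bK(b)$.

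The statement about $\max_{b\le N}D(b)$ follows by combining this with the lower bound of Bleicher and Erd\H{o}s at a prime $p\in(N/2,N]$. That lower bound is reproved in \S\ref{sec:applications}.
\end{proof}

\section{The table}\label{sec:table}

Throughout \S\S\ref{sec:table}--\ref{sec:almost}, $x$ is large, $y=\log x$, and $p$ is a prime in $(x/2,x]$. Put
\begin{gather*}
 V=\{v:\ \sqrt{\log y}<v\le2\sqrt{\log y}\},\qquad U=\{u:\ 4y<u\le8y\},\\
 F=\{vu:\ v\in V,\ u\in U\},\qquad \delta=\frac{(\log y)^4}y .
\end{gather*}
We regard $F$ as a table with rows $V$ and columns $U$. By the prime number theorem,
\begin{equation}\label{eq:F}
 \frac y{\log y}\ll|F|=o(y),\qquad \max F\le16y\sqrt{\log y},\qquad \sigma(F)=o(1).
\end{equation}
Write $\nint{\theta}$ for the distance from $\theta$ to the nearest integer, and $\bar n$ for the inverse of $n$ modulo $p$.

\begin{lemma}[No wrap-around]\label{lem:table}
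For every integer $h$ with $0<h<p$, at least $|F|/10$ elements $n\in F$ satisfy $\nint{h\bar n/p}>\delta$.
\end{lemma}
\begin{proof}
Call $n\in F$ \emph{small} if $\nint{h\bar n/p}\le\delta$, and suppose that fewer than $|F|/10$ elements are not small. Call a column \emph{good} if at least two thirds of its entries are small. Then at least $\frac7{10}|U|$ columns are good.

\emph{Step 1: labels.} For small $n$, choose an integer $t_n\equiv h\bar n\pmod p$ with $|t_n|\le\delta p$. Then
\begin{equation}\label{eq:label}
 nt_n=h+p\ell_n,\qquad \ell_n\in\Z,\qquad|\ell_n|\le n\delta+1\le(\log y)^5 .
\end{equation}
If a prime divides two small entries $n$ and $n'$, then it divides $p(\ell_n-\ell_{n'})$. It is different from $p$, so it divides $\ell_n-\ell_{n'}$.

\emph{Step 2: one column.} The labels of the small entries in column $u$ are congruent modulo $u$, and they differ by at most $2(\log y)^5<u$. So they are all equal. For a good column, call the common value $\ell(u)$.

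\emph{Step 3: two columns.} If $u$ and $u'$ are good, then in at least $|V|/3$ rows $v$ both $vu$ and $vu'$ are small. All these primes $v$ divide $\ell(u)-\ell(u')$. Their product is at least $\exp\big((\frac13+o(1))\sqrt{\log y}\big)$, which exceeds $2(\log y)^5$. Hence $\ell(u)=\ell(u')$.

\emph{Step 4: the contradiction.} All good columns thus have the same label $\ell$, and by \eqref{eq:label} every good $u$ divides $h+p\ell$. This integer is nonzero because $p\nmid h$, and its absolute value is at most $e^{2y}$. But the product of the good $u$ is at least $\exp((2.8+o(1))y)$.
\end{proof}

\section{Growth and completion}\label{sec:growth}

Put $J=\lceil1/\delta\rceil$ and $\eta=1/(40J)$. The next lemma converts the phases of size $\delta$ in Lemma~\ref{lem:table} into growth of order $\delta$. It is important that we get $\delta$ and not $\delta^2$, since $\delta|F|$ is large while $\delta^2|F|$ tends to $0$.

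\begin{lemma}[Growth]\label{lem:growth}
Let $Y\subseteq\Z/p\Z$ have density $\alpha=|Y|/p$, and let $F'\subseteq F$ satisfy $|F\setminus F'|\le|F|/20$. Then there is $n\in F'$ such that $Y\cup(Y+\bar n)$ has density at least $\alpha+\eta\,\alpha(1-\alpha)$.
\end{lemma}
\begin{proof}
For $a\in\Z/p\Z$ put $d(a)=|(Y+a)\setminus Y|/p$. Then $d(a+a')\le d(a)+d(a')$, so $d(ja)\le Jd(a)$ for $1\le j\le J$. Put
\[
 w(h)=\Big|\frac1p\sum_{z\in Y}e^{2\pi ihz/p}\Big|^2 .
\]
Parseval's identity, applied to $\mathbf 1_Y$ and to $\mathbf 1_{Y+a}-\mathbf 1_Y$, gives
\[
 \sum_{h=1}^{p-1}w(h)=\alpha(1-\alpha),\qquad d(a)=\sum_{h=1}^{p-1}w(h)\Big(1-\cos\frac{2\pi ha}p\Big).
\]
If $\nint{\theta}>\delta$, then $\big|\sum_{j=1}^Je^{2\pi ij\theta}\big|\le1/(2\nint{\theta})\le J/2$. Therefore
\[
 J\,d(a)\ \ge\ \frac1J\sum_{j=1}^Jd(ja)\ \ge\ \frac12\sum_{h:\ \nint{ha/p}>\delta}w(h).
\]
Sum this over $a=\bar n$ with $n\in F'$. By Lemma~\ref{lem:table}, each $h$ with $0<h<p$ occurs on the right at least $|F|/20$ times. So
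\[
 J\sum_{n\in F'}d(\bar n)\ge\frac{|F|}{40}\,\alpha(1-\alpha),
\]
and some $n\in F'$ has $d(\bar n)\ge\eta\,\alpha(1-\alpha)$.
\end{proof}

Put
\[
 E=\exp\big((\log y)^2\big),
\]
which exceeds every fixed power of $y$. Call a finite set $A$ of positive integers \emph{dense modulo $p$} if it is disjoint from $F$, contains no multiple of $p$, and satisfies $|\Sigma_p(A)|\ge p/E$.

\begin{proposition}[Completion]\label{prop:complete}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $A$ is dense modulo $p$, then $\Sigma_p(A\cup F)$ misses at most $p/E$ residues.
\item If $A_1$ and $A_2$ are disjoint and both dense modulo $p$, then $\Sigma_p(A_1\cup A_2\cup F)=\Z/p\Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $T=\lfloor|F|/40\rfloor$. Let $A$ be dense, and let $F_0\subseteq F$ be any set of at most $T$ elements. Starting from $Y=\Sigma_p(A)$, apply Lemma~\ref{lem:growth} $T$ times. Each time, let $F'$ consist of the elements of $F\setminus F_0$ not yet used, and replace $Y$ by $Y\cup(Y+\bar n)$. This produces $F_1\subseteq F\setminus F_0$ with $|F_1|=T$, and the final set is $\Sigma_p(A\cup F_1)$.

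Unless $Y$ becomes all of $\Z/p\Z$, each step multiplies the ratio $\alpha/(1-\alpha)$ by at least
\[
 \frac{1+\eta(1-\alpha)}{1-\eta\alpha}\ge1+\eta .
\]
The ratio is initially at least $1/E$. By \eqref{eq:F} we have $\eta T\gg\delta|F|\gg(\log y)^3$, so $(1+\eta)^T\ge E^2$. The final ratio is thus at least $E$. In either case $\Sigma_p(A\cup F_1)$ misses at most $p/E$ residues. Taking $F_0=\emptyset$ proves (i).

For (ii), run this argument for $A_1$, and then for $A_2$ while avoiding the elements of $F$ already used. We obtain two disjoint subsets of $A_1\cup A_2\cup F$, each of whose subsums cover more than half of $\Z/p\Z$. The sum of two such sets of residues is all of $\Z/p\Z$.
\end{proof}

\section{Almost all primes}\label{sec:almost}

\begin{proposition}\label{prop:almost}
Fix $0<\eps\le1$. For all but $o(x/\log x)$ primes $p\in(x/2,x]$ there are sets $A\subseteq[(1+\eps)M(x)]$ and $A'\subseteq[(2+\eps)M(x)]$, each of mass at most $\frac12$, such that $\Sigma_p(A)$ misses at most $p/E$ residues and $\Sigma_p(A')=\Z/p\Z$.
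\end{proposition}
\begin{proof}
\emph{Step 1: coincidences.} Let $B\subseteq[y^2]$ have $s=|\Sigma(B)|\ge x$. Suppose that $|\Sigma_p(B)|<p/E$. By the Cauchy--Schwarz inequality, the number of ordered pairs of distinct elements of $\Sigma(B)$ that are congruent modulo $p$ is then at least
\[
 \frac{s^2E}x-s\ \ge\ \frac{s^2(E-1)}x .
\]
By \eqref{eq:numerator}, each of the fewer than $s^2$ pairs is congruent modulo at most $3y^2$ primes $p$. So $|\Sigma_p(B)|<p/E$ holds for at most $3y^2x/(E-1)=o(x/\log x)$ primes $p\in(x/2,x]$.

\emph{Step 2: the sets.} Put $X=(2+\eps)M(x)$. By \eqref{eq:M} and \eqref{eq:F}, we have $X\le y^2$ and $F\subseteq[M(x)]$. Take $A_1,A_2\subseteq[X]$ from Lemma~\ref{lem:S}. Deleting one element from a set divides its number of subsums by at most $2$. So Corollary~\ref{cor:M} and $|F|=o(y)$ give
\[
 \log|\Sigma(A_i\setminus F)|\ge\big(1+\tfrac\eps2+o(1)\big)y\ge y .
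\]
By Step~1, both sets $A_i\setminus F$ are dense modulo all but $o(x/\log x)$ primes $p$. For these primes, Proposition~\ref{prop:complete}(ii) shows that $A'=A_1\cup A_2\cup F$ covers $\Z/p\Z$. Its mass is $o(1)$.

To obtain $A$, take $A_1,A_2$ from Lemma~\ref{lem:S} with $X=(1+\eps)M(x)$ instead. Then $(A_1\cup A_2)\setminus F$ has at least $x$ subsums. Step~1 and Proposition~\ref{prop:complete}(i) show that $A=A_1\cup A_2\cup F$ has the required properties for all but $o(x/\log x)$ primes $p$.
\end{proof}

\section{All primes}\label{sec:all}

For a given prime $p$ there is nothing to average over. We average instead over auxiliary primes of size $\log p$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For $p$ below any fixed bound, take $A_p=\{1,2,4,\dots,2^j\}$ with $2^j<p<2^{j+1}$. Then $2^j\Sigma(A_p)=\{0,1,\dots,2^{j+1}-1\}$, so (i)--(iii) hold, and $A_p\subseteq[K(p)]$ if $C_0$ is large enough.

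Now let $p$ be large. We use $F$ and $E$ with $x=p$, so that $y=\log p$. Put
\[
 R=3M(16y)\ll\log y\,\log_2y .
\]
Apply Proposition~\ref{prop:almost} with $16y$ in place of $x$ and with $\eps=1$. It shows that all but $o(y/\log y)$ primes $q\in(8y,16y]$ satisfy $\Sigma_q([R])=\Z/q\Z$. The product of these primes is $\exp((8+o(1))y)$. So we can choose disjoint sets $U_1,U_2$ of them for which $P_i=\prod_{q\in U_i}q\ge p$. Put
\[
 A_i=\{qk:\ q\in U_i,\ k\in[R]\}\qquad(i=1,2).
\]
Since $R<8y$, the sets $A_1$, $A_2$ and $F$ are pairwise disjoint. Also $\sigma(A_i)\le H_R\sum_{8y<q\le16y}1/q=o(1)$.

We claim that $A_i$ is dense modulo $p$. For each $q\in U_i$, let $s_q$ run through $q$ elements of $\Sigma([R])$ that are incongruent modulo $q$. The sum $\sum_qs_q/q$ determines each $s_q$ modulo $q$, so we obtain $P_i$ distinct elements of $\Sigma(A_i)$. They lie in $[0,1)$ and are integer multiples of $1/L_i$, where $L_i=L(R)P_i$ is prime to $p$. A residue class modulo $p$ contains at most $L_i/p+1\le2L_i/p$ integers of $[0,L_i)$. Hence
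\[
 |\Sigma_p(A_i)|\ge\frac{P_i}{2L_i/p}=\frac p{2L(R)}\ge\frac pE ,
\]
because $\log L(R)\ll\log y\,\log_2y=o(\log E)$. This proves the claim.

By Proposition~\ref{prop:complete}(ii), the set $A_p=A_1\cup A_2\cup F$ satisfies (iii). Its mass is $o(1)$, which gives (ii). Every prime power dividing one of its elements is at most $16y<p$, which gives (i). Finally, Corollary~\ref{cor:M} and \eqref{eq:F} give
\[
 \max A_p\le\max\big\{16yR,\ 16y\sqrt{\log y}\big\}\ll y\,M(y),
\]
so $A_p\subseteq[K(p)]$ if $C_0$ is large enough.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Three applications}\label{sec:applications}

The negative halves of Theorems~\ref{thm:t} and~\ref{thm:integers} come from the same obstruction.

\begin{lemma}\label{lem:obstruction}
Let $N$ be large and put $R=\lfloor M(N)/2\rfloor$. With at most $N^{1/2+o(1)}$ exceptions, a prime $p>N/R$ divides no element of any set $B\subseteq[N]$ with $\sigma(B)\in\Z$.
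\end{lemma}
\begin{proof}
Suppose that $p$ divides an element of such a set $B$. The multiples of $p$ in $B$ are the numbers $pk$, with $k$ in a nonempty set $B'\subseteq[R]$, and $p>R$. Multiplying $\sigma(B)$ by $p$ and reducing modulo $p$ gives $\sigma(B')\equiv0\pmod p$. By \eqref{eq:numerator}, this leaves at most $3R\,S(R)$ possible primes. By Corollary~\ref{cor:M}, this number is $N^{1/2+o(1)}$.
\end{proof}

\subsection{The representable integers}

\begin{proof}[Proof of Theorem~\ref{thm:integers}]
For $\log N\le z\le(\log N)^2$, let $\mu(z)$ be the mass of the integers in $[N]$ that have a prime factor exceeding $N/z$. By Mertens' theorem,
\[
 \mu(z)=\sum_{k<z}\frac1k\sum_{N/z<p\le N/k}\frac1p=\sum_{k<z}\frac{\log(z/k)+O(1)}{k\log N}=\frac{(\log z+O(1))^2}{2\log N}.
\]
We use this with $z=R$, as in Lemma~\ref{lem:obstruction}, and with $z=K(N)$. In both cases \eqref{eq:M} gives $\log z=\log_2N+\log_3N+O(\log_4N)$.

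\emph{Integers that are not representable.} Each exceptional prime in Lemma~\ref{lem:obstruction} has multiples of total mass at most $RH_R/N$. So every integer in $\Sigma([N])$ is at most $H_N-\Delta_-$, where $\Delta_-=\mu(R)-N^{-1/3}$.

\emph{Integers that are representable.} Let $\cQ=\cQ(N/K(N))$. By \eqref{eq:cost1}, $\cost(\cQ)\le2N/\log N$. Let $Z$ be the set of integers in $[N]$ that are divisible by an odd prime power outside $\cQ$. There are $O(\sqrt N)$ prime powers up to $N$ that are not primes, so $\sigma(Z)=\mu(K(N))+O(N^{-1/3})$. Put $\Delta_+=\sigma(Z)+8/\log N$.

Let $m$ be a positive integer with $\Delta_+\le H_N-m<2$. Then $r=\sigma([N]\setminus Z)-m$ lies in $[8/\log N,2)$ and satisfies the hypotheses of Lemma~\ref{lem:removal}. So $r=\sigma(B)$ with $B\subseteq[N]\setminus Z$, and
\[
 m=\sigma\big([N]\setminus(Z\cup B)\big).
\]
If instead $H_N-m\ge2$, let $N'\le N$ be least with $H_{N'}\ge m+1$. Then $1\le H_{N'}-m<2$, and for large $m$ the previous case gives $m\in\Sigma([N'])$. Each of the finitely many remaining $m$ is a sum of distinct unit fractions, and so lies in $\Sigma([N])$ once $N$ is large.

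Both $\Delta_-$ and $\Delta_+$ have the form stated in the theorem, and at most one integer lies in $(H_N-\Delta_+,H_N-\Delta_-]$. So the theorem holds with $\Delta(N)$ equal to one of them.
\end{proof}

\subsection{Prime denominators}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
We may assume $\eps<1$.

\emph{Lower bounds.} Suppose that $D(a,p)<p(n+1)$, where $0\le n<p$. Multiplying an optimal representation by $p$ and reducing modulo $p$ shows that $a\in\Sigma_p([n])$. Take $n=M(p)-1$, which is less than $p$ because $S(p-1)\ge p$. The set $\Sigma_p([n])$ contains $0$ and has fewer than $p$ elements, so it misses some $a$ with $1\le a<p$. Hence $D(p)\ge pM(p)$. In the same way, the number of $a$ with $D(a,p)<(1-\eps)pM(p)$ is at most $S((1-\eps)M(p))=p^{1-\eps+o(1)}$.

\emph{Upper bounds.} Let $p\in(x/2,x]$ be large, and let $M(x)\le X\le3M(x)$. We claim that if $1\le a<p$ and
\[
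 a\equiv\sigma(B)\pmod p\qquad\text{for some }B\subseteq[X]\text{ with }\sigma(B)\le\tfrac12,
\]
then $D(a,p)\le pX$.

If $a\le\frac12\log X$, then $a\in\Sigma([X])$ by Theorem~\ref{thm:integers}, and we divide this representation by $p$. Otherwise put $r=(a-\sigma(B))/p$. The denominator of $r$ divides $L(X)$, and $(\log X)/(3p)\le r<1$. By \eqref{eq:cost1} and \eqref{eq:M},
\[
 \frac{4\cost(\cQ(X))}{pX}\le\frac{8C_0M(\log X)}p=o\Big(\frac{\log X}p\Big).
\]
Also $K(X)\le p$. So Lemma~\ref{lem:removal}, with $\cQ=\cQ(X)$ and $N=pX$, represents $r$ with denominators at most $pX$. None of them is divisible by $p$, since $p\notin\cQ(X)$. Adding the fractions $1/(pk)$ with $k\in B$ proves the claim.

Now apply Proposition~\ref{prop:almost} with $\eps/2$ in place of $\eps$. For all but $o(x/\log x)$ primes $p\in(x/2,x]$, the claim gives $D(a,p)\le(2+\frac\eps2)pM(x)$ for every $a$, and $D(a,p)\le(1+\frac\eps2)pM(x)$ for all but $p/E$ values of $a$. Since $M(x)\sim M(p)$, the theorem follows by summing over dyadic intervals.
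\end{proof}

\subsection{The smallest denominator}
We need the following theorem of Croot \cite{Cro01}: for each fixed rational $r>0$, as $X\to\infty$, the number $r$ is a sum of distinct unit fractions with denominators in $(X,(e^r+o(1))X]$.

\begin{proof}[Proof of Theorem~\ref{thm:t}]
\emph{Upper bound.} With $R$ as in Lemma~\ref{lem:obstruction}, the interval $(N/R,2N/R]$ contains $N^{1-o(1)}$ primes. So one of them occurs in no representation of $1$ with denominators at most $N$. Hence $t(N)\le2N/R\ll N/M(N)$.

\emph{Lower bound.} Let $t$ be large. By Croot's theorem there is a set $B$ of integers in $(10t,30t]$ with $\sigma(B)=1$. Form $B_0\subseteq B$ by taking the powers of $2$ in $B$, of which there are at most two, and then adding further elements until the mass first reaches $11/(10t)$. Then $\sigma(B_0)<12/(10t)$, so $|B_0|\le36$, and
\[
 r=\sigma(B_0)-\frac1t\in\Big[\frac1{10t},\frac1{5t}\Big).
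\]
Apply \eqref{eq:cost2} with $b=30t$ to the integers in $B_0\cup\{t\}$. The resulting closed set $\cQ$ has cost at most $70K(30t)$. Put $N_t=2800\,tK(30t)$, so that $4\cost(\cQ)/N_t\le1/(10t)$. Lemma~\ref{lem:removal} gives $r=\sigma(B_1)$ with $B_1\subseteq[N_t]$.

The elements of $B_1$ all exceed $5t$, because $r<1/(5t)$. Each of them is a power of $2$ or exceeds $1400t$, so none lies in $B\setminus B_0$. Therefore
\[
 1=\frac1t+\sigma(B\setminus B_0)+\sigma(B_1)
\]
is a representation with distinct denominators, the least being $t$ and the largest at most $N_t$. If $t\le N/(2800K(N))$, then $30t\le N$, and so $N_t\le N$.

It remains to treat bounded $t$. The case $t=1$ is trivial. For each fixed $t\ge2$, Croot's theorem with $r=1-1/t$ gives a representation of $1$ with least denominator $t$, and it is admissible once $N$ is large. Thus $t(N)>N/(2800K(N))$ for large $N$.
\end{proof}

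\section*{Use of AI}
This paper, including its proofs, was written by an AI system. The proofs have not been formalised.

\begin{thebibliography}{ErGr80}

\bibitem[BE75]{BE75} M.~N. Bleicher and P.~Erd\H{o}s, \emph{The number of distinct subsums of $\sum_1^N1/i$}, Math. Comp. \textbf{29} (1975), 29--42.

\bibitem[BE76a]{BE76a} M.~N. Bleicher and P.~Erd\H{o}s, \emph{Denominators of Egyptian fractions}, J. Number Theory \textbf{8} (1976), 157--168.

\bibitem[BE76b]{BE76b} M.~N. Bleicher and P.~Erd\H{o}s, \emph{Denominators of Egyptian fractions II}, Illinois J. Math. \textbf{20} (1976), 598--613.

\bibitem[Blo]{Bloom} T.~F. Bloom, \emph{Erd\H{o}s Problems}, \url{https://www.erdosproblems.com}.

\bibitem[BvD26]{BvD26} T.~F. Bloom and W.~van Doorn, \emph{Optimal bounds for the length and number of unit fraction representations}, arXiv:2611.33241.

\bibitem[Cro99]{Cro99} E.~S. Croot III, \emph{On some questions of Erd\H{o}s and Graham about Egyptian fractions}, Mathematika \textbf{46} (1999), 359--372.

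\bibitem[Cro01]{Cro01} E.~S. Croot III, \emph{On unit fractions with denominators in short intervals}, Acta Arith. \textbf{99} (2001), 99--114.

\bibitem[ErGr80]{ErGr80} P.~Erd\H{o}s and R.~L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem[EH64]{EH64} P.~Erd\H{o}s and H.~Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem[Gal71]{Gal71} P.~X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem[Li26]{Li26} S.~Li, \emph{Unit fractions with semiprime denominators: an elementary proof of Erd\H{o}s Problem \#306}, arXiv:2609.32140.

\bibitem[LS24]{LS24} Y.~P. Liu and M.~Sawhney, \emph{On further questions regarding unit fractions}, arXiv:2404.07113.

\bibitem[Mar00]{Mar00} G.~Martin, \emph{Denser Egyptian fractions}, Acta Arith. \textbf{95} (2000), 231--260.

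\bibitem[Ols68]{Ols68} J.~E. Olson, \emph{An addition theorem modulo $p$}, J. Combin. Theory \textbf{5} (1968), 45--52.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Short Egyptian fractions}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem[Yok88]{Yok88} H.~Yokota, \emph{On a problem of Bleicher and Erd\H{o}s}, J. Number Theory \textbf{30} (1988), 198--207.

\bibitem[Yok02]{Yok02} H.~Yokota, \emph{On the number of integers representable as sums of unit fractions, III}, J. Number Theory \textbf{96} (2002), 351--372.

\end{thebibliography}

\end{document}
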